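\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Failure of Kuiper's theorem for non-adjointable operators\\
over a separable unital $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\GL(\ell_2(A))$ be the group of all bounded invertible module maps, adjointable or not, on the standard Hilbert module over a unital $C^*$-algebra $A$. Its subgroup of adjointable maps is known to be contractible in norm. We prove that the whole group can be disconnected, even for separable $A$, so Kuiper's theorem does not extend to it. The operator which cannot be joined to the identity is the universal unipotent triangular matrix $T$ with $\|T\|,\|T^{-1}\|\le C$, for any $C>1$. We deduce that $\GL(\ell_2(A))$ has continuum many components when $A$ is the full $C^*$-algebra of the free group on countably many generators.
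\end{abstract}

\section{Introduction}

The purpose of this paper is to decide whether Kuiper's theorem holds for the full general linear group of the standard Hilbert module $\ell_2(A)$ over a unital $C^*$-algebra $A$. Kuiper \cite{Ku} proved that the invertible operators on an infinite dimensional Hilbert space form a contractible group in the norm topology. A bounded module map on $\ell_2(A)$ need not have an adjoint, so there are two groups to which one may try to extend this result. The smaller one consists of the adjointable invertible maps. It is contractible for unital $A$ by Mingo \cite{Mi}, and for $\sigma$-unital $A$ by Cuntz and Higson \cite{CH}. The larger one, $\GL(\ell_2(A))$, is the invertible group of the Banach algebra $\End(\ell_2(A))$ of all bounded module maps. By Lin \cite{Li}, this algebra is the left multiplier algebra of the stabilization of $A$. Troitsky studied the contractibility problem for $\GL(\ell_2(A))$ and solved it affirmatively for certain algebras, such as subalgebras of the compact operators and algebras of functions on finite dimensional manifolds (see \cite{Tr} and \cite[Chapter 7]{MT}). To our knowledge, the problem has remained open for general unital $A$.

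We show that the answer is negative. Fix $C>1$, and let $A$ be the universal unital $C^*$-algebra generated by the entries of an infinite upper triangular matrix $T$ which has ones on the diagonal and satisfies
\[
\|T\|\le C,\qquad \|T^{-1}\|\le C .
\]
Then $A$ is separable, and no path in $\GL(\ell_2(A))$ joins $T$ to the identity (Theorem \ref{T:main}). It follows that $\GL(\ell_2(C^*(\mb F_\infty)))$ has $2^{\aleph_0}$ components (Corollary \ref{C:free}). The question for commutative or nuclear $A$ is not decided here.

The obstruction is of the following kind. A path from $1$ to $T$ would give, in every representation of $A$ and for every vector $\xi$, a path from $\xi$ to $T^*\xi$, which can be continued to $-T^*\xi$. We look for a representation in which $T^*$ is a product of rotations carrying some $\xi$ along this very path. Then $T^*\xi$ is close to $-T^*\xi$, which is absurd. A rotation through any angle can be imitated by a triangular operator which is almost isometric, so the bound $C$ is no obstacle. The difficulty is that the path changes with the representation. What we can use is that each column of an operator on $\ell_2(A)$ depends, up to a small error, on finitely many entries of $T$. We solve the resulting self-referential equation by an extremal argument, the method of continuity, and a fixed point theorem of Browder.

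Fixed point theorems have been used before to produce non-stable obstructions for Hilbert modules. This goes back to Dixmier and Douady \cite{DD}, and Ravnanger, R{\o}rdam and Toyota \cite{RRT} recently proved in this way that a properly infinite $C^*$-algebra need not be $K_1$-injective. Those arguments concern sections of continuous fields of Hilbert spaces, and our proof does not depend on them.

In Section \ref{S:tri} we define the algebras and show how triangular operators imitate rotations. Section \ref{S:approx} contains the theorem on approximate solutions of the equation just mentioned. In Section \ref{S:homotopy} we apply it to $\GL(\ell_2(A))$ and give examples. The Appendix proves the technical proposition on which Section \ref{S:approx} rests.

\section{Triangular matrices}\label{S:tri}

Let $A$ be a unital $C^*$-algebra. An element of $\End(\ell_2(A))$ is the same as a matrix $X=(x_{ij})_{i,j\ge1}$ over $A$ whose columns belong to $\ell_2(A)$ and whose upper left corners $X_n\in M_n(A)$ are uniformly bounded. We have $\|X\|=\sup_n\|X_n\|$, and the series defining the entries of a product converge in norm. Hence a unital $*$-homomorphism $\pi:A\to A'$, applied to entries, gives a contractive unital homomorphism $\End(\ell_2(A))\to\End(\ell_2(A'))$. Likewise a unital representation $\pi$ of $A$ on $H$ gives a contractive unital homomorphism $\End(\ell_2(A))\to B(\ell^2(H))$. We denote these maps again by $\pi$. The components of $\GL(\ell_2(A))$ are its path components, since it is open in a Banach space.

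\begin{defn}\label{D:algebra}
Let $C>1$. A matrix $T$ over $A$ is \textbf{$C$-unipotent} if it is upper triangular with ones on the diagonal and $\|T_n\|,\|T_n^{-1}\|\le C$ for all $n$. For $d\ge1$, let $A_d$ be the universal unital $C^*$-algebra generated by the entries $t_{ij}$ of a $C$-unipotent matrix $T$ with $T_d=1$.
\end{defn}

The entries of $T_n^{-1}$ are polynomials in the $t_{ij}$, and $T=1$ satisfies the relations. Thus $A_d$ exists and is nonzero and separable. A $C$-unipotent matrix belongs to $\GL(\ell_2(A))$ and satisfies $\|T^{\pm1}\|\le C$.

The following lemma is a matrix form of Brown's results on lifting and factoring quasi-multipliers \cite{Br}.

\begin{lem}\label{L:lift}
Let $\pi:A'\to A$ be a surjective unital $*$-homomorphism, let $T$ be a $C$-unipotent matrix over $A$, and let $C'>C$. Then there is $X\in\GL(\ell_2(A'))$ with $\pi(X)=T$ and $\|X^{\pm1}\|\le C'$.
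\end{lem}

\begin{proof}
The matrix $Z_n=T_n^*T_n$ has spectrum in $[C^{-2},C^2]$ and is a corner of $Z_{n+1}$. We construct self-adjoint lifts $\tilde Z_n$, each a corner of the next, with spectrum in the open interval $J=(C'^{-2},C'^2)$. Put $\tilde Z_1=1$. Given $\tilde Z_n$, take a self-adjoint lift $Z'$ of $Z_{n+1}$ with spectrum in $[C^{-2},C^2]$, and let $e$ run through a quasicentral approximate unit of $\ker\pi$. The matrices
\[
(1-e)^{1/2}Z'(1-e)^{1/2}+e^{1/2}(\tilde Z_n\oplus1)e^{1/2}
\]
lift $Z_{n+1}$, have spectrum in a fixed compact subinterval of $J$, and their $n\times n$ corners converge to $\tilde Z_n$. For suitable $e$ we obtain $\tilde Z_{n+1}$ by replacing this corner with $\tilde Z_n$.

By the Cholesky algorithm, $\tilde Z_n=X_n^*X_n$ for a unique upper triangular $X_n$ with positive invertible diagonal entries. Uniqueness shows that $X_n$ is a corner of $X_{n+1}$ and that $\pi(X_n)=T_n$. Since $\|X_n^{\pm1}\|\le C'$, these are the corners of the required $X$.
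\end{proof}

We turn to operators on Hilbert space. Inner products are linear in the first variable. For tuples of vectors $\xi=(\xi_p)$ and $\xi'=(\xi'_q)$ we write
\[
\Gr(\xi;\xi')=(\langle\xi_p,\xi'_q\rangle)_{p,q},\qquad \Gr(\xi)=\Gr(\xi;\xi).
\]
The Hilbert--Schmidt norm of $\Gr(\xi;\xi')$ is at most $\|\xi\|\|\xi'\|$. Scalar matrices act on tuples as on columns, so that $\Gr(\beta\xi)=\beta\Gr(\xi)\beta^*$.

Fix integers $0=d_0<d_1<d_2<\cdots$. For a nonzero separable Hilbert space $H$ put $\mc H=\ell^2(H)$. Let $P_n$ be the projection onto the first $d_n$ coordinates, and put $P_\infty=1$ and $Q_n=1-P_n$. An operator $b$ on $\mc H$ is \emph{strictly triangular} if $P_nb=P_nbP_{n-1}$ for all $n\ge1$. Thus its block matrix vanishes on and above the diagonal.

If $b$ is a strictly triangular contraction and $f$ is a bounded analytic function on the unit disc, then the Taylor series of $f(b)$ has only finitely many nonzero terms in each matrix entry. Von Neumann's inequality for the nilpotent contractions $P_nb$ shows that $f\mapsto f(b)$ is a contractive homomorphism. The operator $f(b)-f(0)$ is strictly triangular, and $P_nf(b)$ depends only on $P_nb$. We shall use the function
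\begin{equation}\label{E:f}
f(z)=\exp\Big(i\alpha\log\frac{1+z}{1-z}\Big),\qquad \alpha>0 .
\end{equation}
It satisfies $f(0)=1$ and $|f^{\pm1}|\le e^{\alpha\pi/2}$. For $K\ge1$ put
\[
\mc G=\{R\in M_2(\mb C)\mid K^{-2}\le R\le K^2\}.
\]

\begin{lem}\label{L:rotation}
Given $\alpha$ and $K$, there are a Lipschitz map $\Theta:\mc G\to M_2(\mb C)$ and a constant $C_0$ with the following properties for all $R\in\mc G$.
\begin{itemize}
\item[(i)] $R-\Theta(R)R\,\Theta(R)^*$ is positive definite.
\item[(ii)] Put $\rho(R)=(R_{11}/R_{22})^{1/2}$. For every strictly triangular contraction $b$ and all $u,v\in\mc H$,
\[
\|f(b)u-\rho(R)v\|\le C_0\,\|(bu,bv)-\Theta(R)(u,v)\| .
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $R=\Gr(\xi_1,\xi_2)$ for a basis $\xi_1,\xi_2$ of $\mb C^2$. Let $\hat\xi_1,\hat\xi_2$ be the normalized vectors, and put $a=\langle\hat\xi_1,\hat\xi_2\rangle$, so $|a|<1$. Let $\Pi$ be the orthogonal projection onto the line through $\hat\xi_1-\hat\xi_2$, and put $\varphi=\pi-2\arg(1-a)\in(0,2\pi)$. Then
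\[
\Pi\hat\xi_1=\frac{1-a}{2-a-\bar a}\,(\hat\xi_1-\hat\xi_2),\qquad
e^{i\varphi}-1=-\frac{2-a-\bar a}{1-a}.
\]
Hence $(1-\Pi)+e^{i\varphi}\Pi$ sends $\hat\xi_1$ to $\hat\xi_2$, and $\xi_1$ to $\rho(R)\xi_2$.

Let $p$ be the idempotent matrix with $(\Pi\xi_1,\Pi\xi_2)=p(\xi_1,\xi_2)$. Put $r=\tanh(\varphi/2\alpha)\in(0,1)$, so that $f(r)=e^{i\varphi}$, and define $\Theta(R)=rp$. Both $r$ and $p$ are smooth functions of the positive definite matrix $R$, so $\Theta$ is Lipschitz on $\mc G$. Since $\Theta(R)R\,\Theta(R)^*=r^2\Gr(\Pi\xi_1,\Pi\xi_2)\le r^2R$, we have (i).

The first row of $(1-p)+f(r)p$ is $(0,\rho(R))$. Put $f_t(z)=(f(z)-f(t))/(z-t)$ for $0\le t<1$. With $b$ acting diagonally on $\mc H^2$,
\[
f(b)-\big((1-p)+f(r)p\big)=\big(f_0(b)(1-p)+f_r(b)p\big)(b-rp).
\]
Now $\|f_t\|_\infty\le2\|f\|_\infty/(1-t)$, and $\|p\|$ and $(1-r)^{-1}$ are bounded on $\mc G$. Applying the identity to $(u,v)$ and taking first components gives (ii).
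\end{proof}

\section{Approximate solutions}\label{S:approx}

In this section $K$, the sequence $(d_n)$, and an integer $L\ge1$ are fixed. A \emph{system} over $H$ is a tuple $b=(b_1,\dots,b_L)$ of strictly triangular contractions on $\mc H=\ell^2(H)$. Countably many systems over spaces $H_i$ have a direct sum, which is a system over $\bigoplus H_i$. Put $\mc W=\mc H^{2L}$. The projections $P_n,Q_n$ act on $\mc W$ componentwise, and $b$ acts as $\diag(b_1,b_1,\dots,b_L,b_L)$. The algebra $\mc M=M_2(\mb C)^L$ acts on $\mc W$ by scalar block diagonal matrices.

\begin{defn}
An \textbf{adapted family} assigns to every system $b$ an operator
\[
\Gamma(b):\mc H\to\mc W,\qquad \Gamma(b)y=(u_1y,v_1y,\dots,u_Ly,v_Ly),
\]
subject to the following conditions.
\begin{itemize}
\item[(F1)] $\Gamma$ preserves countable direct sums.
\item[(F2)] $\|\Gamma(b)\|\le K$, and $\Gr(u_ly,v_ly)\in\mc G$ for all $l$ and all unit vectors $y$.
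\item[(F3)] $P_n\Gamma(b)=P_n\Gamma(b)P_{n+1}$ for all $n$.
\item[(F4)] If $b,b'$ are systems over the same space and $P_{n+1}b=P_{n+1}b'$, then $P_n\Gamma(b)=P_n\Gamma(b')$.
\end{itemize}
\end{defn}

\begin{thm}\label{T:solve}
Let $\Gamma$ be an adapted family, and let $\Theta:\mc G\to M_2(\mb C)$ be a Lipschitz map satisfying Lemma \ref{L:rotation}(i). For $R=(R_l)\in\mc G^L$ put $\Theta(R)=(\Theta(R_l))_l\in\mc M$. Then
\[
\inf\|(b-\Theta(R))\,\Gamma(b)y\|=0,
\]
where the infimum is over all systems $b$, unit vectors $y$, and $R\in\mc G^L$.
\end{thm}

We fix $\Gamma$ and $\Theta$ for the rest of this section and for the Appendix. We write $\Gamma$ for $\Gamma(b)$ when the system is understood. For $y,z\in\mc H$ and $1\le n\le\infty$ put
\[
[y,z]_n=\Big(\langle y,z\rangle,\ \Gr(P_n\Gamma y,P_nb\Gamma y\,;\,P_n\Gamma z,P_nb\Gamma z)\Big)\in\mb C\oplus M_{4L}(\mb C).
\]
These forms are sesquilinear, and additive over direct sums of systems. We give $\mb C\oplus M_{4L}(\mb C)$ the Hilbert--Schmidt norm $|\cdot|$, so that $|[y,z]_n|\le(1+2K^2)\|y\|\|z\|$. Its self-adjoint part is a Euclidean space $E$. For $\beta\in\mc M$, there are linear maps $m,I,O_\beta,G_l,G_l'$ on $E$ whose values at $x=(t,\Gr(g,h))$, where $g,h\in\mc W$, are
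\begin{gather*}
m(x)=t,\qquad I(x)=\|g\|^2,\qquad O_\beta(x)=\|h-\beta g\|^2,\\
G_l(x)=\Gr(g_{2l-1},g_{2l}),\qquad G'_l(x)=\Gr(h_{2l-1},h_{2l}).
\end{gather*}
Put $G=(G_l)_l$. Our task is to make $O_{\Theta(R)}([y,y]_\infty)$ small.

The next definition describes a supply of vectors $y$ for which $[y,y]_N$ is known and $Q_Nb\Gamma y$ can be prescribed. They will be used to correct errors in the equation.

\begin{defn}\label{D:res}
A \textbf{chain} of length $k\ge0$ is a sequence $\sigma=(\beta_j,\eta_j,x_j)_{j=1}^k$ with $\beta_j\in\mc M$, $\eta_j\in[0,1]$, $x_j\in E$ and $m(x_j)=1$. Its initial segment of length $j$ is denoted by $\sigma_j$.

Let $\tau>0$ and $N\ge1$. A \textbf{$\tau$-reservoir} for $\sigma$ at time $N$, in a system $b$, is a tuple of operators $S_j:Q_{N+1}\mc W\to P_N\mc H$, $1\le j\le k$, with the following properties. Here $S\zeta=\sum_jS_j\zeta_j$ for $\zeta\in(Q_{N+1}\mc W)^k$.
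\begin{itemize}
\item[(R1)] $\big|[S\zeta,S\zeta']_N-\sum_j\langle\zeta_j,\zeta_j'\rangle x_j\big|\le\tau\|\zeta\|\|\zeta'\|$ for all $\zeta,\zeta'$.
\item[(R2)] $\|Q_Nb\Gamma S_j\xi-\eta_j\xi\|\le\tau\|\xi\|$ for all $j$ and $\xi\in Q_{N+1}\mc W$.
\item[(R3)] $\|Q_NP_n\Gamma S_jQ_{n+1}\|\le\tau$ for all $j$ and all $n\ge N$.
\end{itemize}
Let $\Omega(\sigma)\subset E$ be the set of all limits $\lim_\nu[y_\nu,y_\nu]_\infty$, where $y_\nu$ is a unit vector in a system having a $\tau_\nu$-reservoir for $\sigma$, and $\tau_\nu\to0$.
\end{defn}

For the empty chain there is no condition on the system. Clearly $\Omega(\sigma)\subset\Omega(\sigma_j)\subset\Omega(\varnothing)$, and $G$ maps $\Omega(\varnothing)$ into $\mc G^L$.

\begin{lem}\label{L:later}
\begin{itemize}
\item[(i)] Let $S$ be a $\tau$-reservoir at time $N$ for a chain of length $k$, with $\tau\le1$, and let $n\ge N$. Then
\begin{equation}\label{E:later}
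\big|[S\zeta,y]_n-[S\zeta,y]_N\big|\le2\sqrt k\,K\tau\|\zeta\|\|y\|
\end{equation}
for $\zeta\in(Q_{n+1}\mc W)^k$ and $y\in\mc H$. The restrictions of the $S_j$ to $Q_{n+1}\mc W$ form a $(1+3\sqrt kK)\tau$-reservoir at time $n$.
\item[(ii)] $\Omega(\sigma)$ is compact and convex.
\end{itemize}
\end{lem}

\begin{proof}
By (R3) and (R2), both $Q_NP_n\Gamma S\zeta$ and $Q_NP_nb\Gamma S\zeta$ have norm at most $\sqrt k\,\tau\|\zeta\|$. This gives \eqref{E:later}. Since $\|S\|^2\le2$ by (R1), we get (R1) at time $n$. Conditions (R2) and (R3) pass to the restrictions.

The set $\Omega(\sigma)$ is bounded, and closed by a diagonal argument. By (i), reservoirs in two systems can be moved to a common time at the cost of a fixed factor in $\tau$. A direct sum of $\tau$-reservoirs at a common time is a $\tau$-reservoir in the direct sum of the systems. Considering the vectors $\sqrt t\,y\oplus\sqrt{1-t}\,y'$, we obtain convexity.
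\end{proof}

We now choose some constants. Take $B\ge1$ and $c\in(0,1]$ such that $\|\Theta(R)\|\le B$ and $R-\Theta(R)R\,\Theta(R)^*\ge2c$ for all $R\in\mc G$. Put
\[
\theta=\frac{c}{4(1+B^2)},\qquad \kappa=\frac1{4(1+2K^2)(1+2B^2)},
\]
and take $\Lambda\ge1$ with $(2B+1)K^2\Lambda^{-1/2}\le c/2$. For $\beta\in\mc M$ define
\[
\lambda_\beta=I-\Lambda O_\beta,\qquad \Phi_\beta(x)=\lambda_\beta(x)-\kappa|x|^2 .
\]
Regard $\lambda_\beta$ as a vector in $E$. On a nonempty compact convex set $\Omega\subset E$, the function $\Phi_\beta$ has a unique maximizer $x(\beta,\Omega)$, namely the point of $\Omega$ nearest to $\lambda_\beta/2\kappa$. It depends continuously on $\beta$. Finally, let $C_1$ be a Lipschitz constant for $\beta\mapsto\lambda_\beta$ on the ball $\|\beta\|\le B$, and take $\varepsilon>0$ with
\begin{equation}\label{E:eps}
8(\Lambda+1)\varepsilon^2\le1,\qquad \frac{C_1^2\varepsilon^2}{8\kappa}\le\frac1{16B^2}.
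\end{equation}

\begin{defn}
A chain $\sigma$ of length $k$ is \textbf{extremal} if, for $1\le j\le k$,
\begin{itemize}
\item[(A1)] $\|\beta_j\|\le B$, $\eta_j>0$, $\Omega(\sigma_{j-1})\ne\varnothing$, and $x_j=x(\beta_j,\Omega(\sigma_{j-1}))$;
\item[(A2)] either $\beta_j=0$, or else $j\ge2$, $\eta_j=\eta_{j-1}$ and $\|\beta_j-\beta_{j-1}\|\le\varepsilon\eta_j$.
\end{itemize}
It is \textbf{admissible} if in addition
\begin{itemize}
\item[(A3)] $\sum_j\eta_j^2<c/8$, and $G_l(x_j)-G_l'(x_j)\ge c$ for all $j$ and $l$.
\end{itemize}
\end{defn}

\begin{lem}\label{L:defect}
Let $x\in\Omega(\varnothing)$, $R\in\mc G^L$, $s\in[0,1]$ and $\beta=s\Theta(R)$. If $\|G(x)-R\|\le2\theta$ and $O_\beta(x)\le K^2/\Lambda$, then $G_l(x)-G'_l(x)\ge c$ for all $l$.
\end{lem}

\begin{proof}
Let $\beta'=s\Theta(R_l)$. Then $G_l(x)-\beta'G_l(x)\beta'^*\ge2c-2\theta(1+B^2)=3c/2$. On the other hand, writing $b\Gamma y=\beta\Gamma y+(b-\beta)\Gamma y$ and passing to the limit, we get
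\[
\|G'_l(x)-\beta'G_l(x)\beta'^*\|\le2BK\,O_\beta(x)^{1/2}+O_\beta(x)\le c/2. \qedhere
\]
\end{proof}

Conditions (F3) and (F4) enter only through the next proposition, which is proved in the Appendix.

\begin{prop}\label{P:key}
Let $\sigma$ be an admissible chain.
\begin{itemize}
\item[(i)] $\Omega(\sigma)$ is not empty.
\item[(ii)] If adding one term $(\beta,\eta,x)$ to $\sigma$ gives an extremal chain, then $O_\beta(x)\le K^2/\Lambda$.
\end{itemize}
\end{prop}

We also need Browder's theorem \cite{Bw} (see also \cite[Theorem 1.1]{SS}): if $Y$ is a nonempty compact convex set in a Euclidean space and $\Psi:[0,1]\times Y\to Y$ is continuous, then $\{(s,R)\mid\Psi(s,R)=R\}$ has a connected subset which meets both $\{0\}\times Y$ and $\{1\}\times Y$.

\begin{proof}[Proof of Theorem \ref{T:solve}]
Let $\Omega'\subset\Omega$ be nonempty compact convex subsets of $\Omega(\varnothing)$ at Hausdorff distance at most $\delta$. Let $\|\beta\|\le B$, $x=x(\beta,\Omega)$ and $x'=x(\beta,\Omega')$. Then
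\[
\kappa|x-x'|^2\le\Phi_\beta(x)-\Phi_\beta(x')\le C_2\delta,
\]
where $C_2$ is a common Lipschitz constant for these $\Phi_\beta$ on $\Omega(\varnothing)$. Fix $\delta>0$ so small that this implies $|x-x'|\le\theta$.

There is an admissible chain $\sigma^0$ such that $\Omega(\sigma)$ is within Hausdorff distance $\delta$ of $\Omega(\sigma^0)$ for every admissible extension $\sigma$ of $\sigma^0$. Otherwise, starting from the empty chain and using Proposition \ref{P:key}(i), we would get a decreasing sequence of nonempty compact sets with consecutive distances greater than $\delta$. But a decreasing sequence of nonempty compact sets converges to its intersection.

Define a continuous map $\Psi:[0,1]\times\mc G^L\to\mc G^L$ by
\[
\Psi(s,R)=G\big(x(s\Theta(R),\Omega(\sigma^0))\big).
\]
The set where $\|\Psi(s,R)-R\|<\theta$ is relatively open in the convex set $[0,1]\times\mc G^L$. By Browder's theorem it contains a polygonal path from a point with $s=0$ to a point with $s=1$. Since $\Theta$ is Lipschitz, there is $C_3>0$ such that for every $J$ we can find points $(s^i,R^i)$, $0\le i\le J$, on this path with
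\[
s^0=0,\quad s^J=1,\quad \|\beta^i-\beta^{i-1}\|\le C_3/J,\qquad\text{where }\beta^i=s^i\Theta(R^i).
\]
Put $\eta=C_3/(\varepsilon J)$. Then $(J+1)\eta^2\to0$ as $J\to\infty$. Choose $J$ so large that the sum in (A3) for $\sigma^0$ remains below $c/8$ when $(J+1)\eta^2$ is added to it.

We add terms $(\beta^i,\eta,x^i)$ to $\sigma^0$ for $i=0,\dots,J$ in turn. Suppose that the chain $\sigma$ obtained before step $i$ is admissible, and put $x^i=x(\beta^i,\Omega(\sigma))$. The longer chain is extremal, because $\beta^0=0$. Hence $O_{\beta^i}(x^i)\le K^2/\Lambda$ by Proposition \ref{P:key}(ii). By the choice of $\sigma^0$,
\[
\|G(x^i)-R^i\|\le\theta+\|\Psi(s^i,R^i)-R^i\|\le2\theta .
\]
So the longer chain is admissible by Lemma \ref{L:defect}, and we can continue. At the end we have $x^J\in\Omega(\varnothing)$ with $O_{\Theta(R^J)}(x^J)\le K^2/\Lambda$. Thus the infimum in the theorem is at most $K\Lambda^{-1/2}$, and $\Lambda$ can be taken as large as we please.
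\end{proof}

\section{Homotopy classes of invertible operators}\label{S:homotopy}

\begin{thm}\label{T:main}
Let $C>1$ and $d\ge1$. The universal matrix $T$ of Definition \ref{D:algebra} is not in the identity component of $\GL(\ell_2(A_d))$.
\end{thm}

\begin{proof}
Call an element of $\End(\ell_2(A_d))$ \emph{polynomial} if each of its columns has finitely many nonzero entries, and these are $*$-polynomials in the $t_{ij}$. Polynomial elements are dense: changing the $j$-th column by at most $2^{-j}\delta$ for every $j$ changes the operator by at most $\delta$.

Suppose that a path of invertible elements joins $1$ to $T$. Let $M$ be larger than the maximum of the norms of their inverses. Then there are invertible polynomial elements $X^0=1,X^1,\dots,X^r$ with
\[
\|(X^k)^{-1}\|\le M,\qquad \|X^{k}-X^{k-1}\|\le\frac1{2M},\qquad\|X^r-T\|\le\frac1{2M}.
\]
Choose $d\le d_1<d_2<\cdots$ so that the first $d_n$ columns of every $X^k$ vanish below row $d_{n+1}$ and involve only generators $t_{ij}$ with $j\le d_{n+1}$. Put $L=2r+2$, choose $\alpha>0$ with $e^{L\alpha\pi/2}\le C$, and let $f$ be as in \eqref{E:f}.

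For a system $b$ over $H$ put
\[
F(b)=f(b_L)\cdots f(b_2)f(b_1).
\]
Then $\|F(b)^{\pm1}\|\le C$, and both operators $F(b)^{\pm1}-1$ are strictly triangular. So $F(b)^*$ is a $C$-unipotent matrix over $B(H)$ whose $d\times d$ corner is $1$. Hence there is a representation $\pi_b$ of $A_d$ on $H$ with $\pi_b(T)=F(b)^*$.

Let $V_0$ and $V_1$ be the isometries of $\mc H$ which move the $j$-th coordinate to the places $2j-1$ and $2j$ respectively. Define
\[
w_{2k}=\pi_b(X^k)^*V_0,\quad w_{2k+1}=\pi_b(X^k)^*V_1\quad(0\le k\le r),\qquad w_L=-w_{2r},
\]
and define $\Gamma(b)$ by $u_l=w_{l-1}$ and $v_l=w_l$ for $1\le l\le L$.

We check that $\Gamma$ is an adapted family. Condition (F1) holds because $b\mapsto\pi_b$ preserves direct sums. The ranges of $V_0$ and $V_1$ are orthogonal, $\pi_b(X^k)^*$ is bounded below by $1/M$, and it differs from $\pi_b(X^{k-1})^*$ by at most $1/2M$. Therefore
\[
\|s\,w_{l-1}y+t\,w_ly\|\ge\frac1{2M}\,(|s|^2+|t|^2)^{1/2}\|y\|\qquad(s,t\in\mb C),
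\]
and (F2) holds for some $K$ independent of $b$. The operator $P_n\pi_b(X^k)^*$ is determined by the first $d_n$ columns of $\pi_b(X^k)$. Hence it equals $P_n\pi_b(X^k)^*P_{n+1}$, and (F3) follows from $P_{n+1}V_i=P_{n+1}V_iP_{n+1}$. Those columns depend only on $P_{n+1}F(b)$, which depends only on $P_{n+1}b$. This is (F4).

Let $\delta>0$. By Lemma \ref{L:rotation} and Theorem \ref{T:solve}, there are a system $b$, a unit vector $y$ and numbers $\rho_l\in[K^{-2},K^2]$ such that
\[
\|f(b_l)w_{l-1}y-\rho_lw_ly\|\le\delta\qquad(1\le l\le L).
\]
Put $\rho=\rho_1\cdots\rho_L>0$. Then $\|F(b)w_0y-\rho w_Ly\|\le C_4\delta$, where $C_4$ does not depend on $\delta$. For the unit vector $\xi=V_0y$ this reads
\[
\|\pi_b(T)^*\xi+\rho\,\pi_b(X^r)^*\xi\|\le C_4\delta .
\]
Consequently
\[
\frac1M\le(1+\rho)\|\pi_b(X^r)^*\xi\|\le\frac1{2M}+C_4\delta,
\]
which is false for small $\delta$.
\end{proof}

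\begin{cor}\label{C:free}
Let $A=C^*(\mb F_\infty)$ be the full $C^*$-algebra of the free group on countably many generators. Then $\GL(\ell_2(A))$ has exactly $2^{\aleph_0}$ components. For every $C'>1$, continuum many of them contain an operator $X$ with $\|X\|,\|X^{-1}\|\le C'$.
\end{cor}

\begin{proof}
Fix $1<C<C'$, and let $D$ be the unitization of the $c_0$-direct sum of the algebras $A_d$, $d\ge1$. For a set $U$ of positive integers, let $T_U$ be the matrix whose component over $A_d$ is the universal matrix if $d\in U$, and $1$ otherwise. For $i<j$ the generator $t_{ij}$ of $A_d$ vanishes when $d\ge j$. So $T_U$ is a $C$-unipotent matrix over $D$.

Since $D$ is separable and unital, it is a quotient of $A$. By Lemma \ref{L:lift}, $T_U$ lifts to some $X_U\in\GL(\ell_2(A))$ with $\|X_U^{\pm1}\|\le C'$. If $d\in U\smallsetminus U'$, the homomorphism $A\to D\to A_d$ sends $X_U$ to $T$ and $X_{U'}$ to $1$. By Theorem \ref{T:main}, the $X_U$ lie in distinct components. There are only $2^{\aleph_0}$ matrices over $A$, so the count is exact.
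\end{proof}

We close with two examples which show what kind of obstruction has been found. In both, $A=A_1$.

\begin{ex}
The obstruction is non-stable: $T\oplus1$ is connected to the identity on $\ell_2(A)\oplus\ell_2(A)$. This is the last step of Kuiper's argument. Write the second summand as a countable sum of copies of $\ell_2(A)$. The usual rotations join $1\oplus1$ to $T^{-1}\oplus T$ and to $T\oplus T^{-1}$. Performing them in all blocks at once gives norm continuous paths
\[
T\oplus1\oplus1\oplus\cdots\ \sim\ T\oplus T^{-1}\oplus T\oplus T^{-1}\oplus\cdots\ \sim\ 1 .
\]
\end{ex}

\begin{ex}
Consider on $\ell_2(A)$ the second inner product $\langle x,y\rangle'=\langle Tx,Ty\rangle$. Its norm differs from the standard one by a factor of at most $C$, and the two Hilbert modules are isomorphic. Every isomorphism from $(\ell_2(A),\langle\cdot,\cdot\rangle')$ onto the standard module has the form $UT$ with $U$ unitary, and the unitary group is connected by \cite{Mi}. Hence none of these isomorphisms lies in the identity component of $\GL(\ell_2(A))$, however close $C$ is to $1$.
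\end{ex}

\section{Appendix}

Here we prove Proposition \ref{P:key}, with the notation of Section \ref{S:approx}. For an extremal chain define linear functionals on $E$ by
\[
\ell_j(x)=\lambda_{\beta_j}(x)-2\kappa\langle x_j,x\rangle,\qquad q_j(x)=\ell_j(x)-m(x)\ell_j(x_j).
\]
Thus $\ell_j$ is the derivative of $\Phi_{\beta_j}$ at $x_j$. For $g,h\in\mc W$ put $\Delta(g,h)=(0,\Gr(g,h))$, so that
\[
[y,y]_\infty=[y,y]_n+\Delta(Q_n\Gamma y,Q_nb\Gamma y).
\]

\begin{lem}\label{L:q}
For an extremal chain $\sigma$ the following hold.
\begin{itemize}
\item[(i)] $q_j(x_j)=0$, and $q_j\le0$ on $\Omega(\sigma_{j-1})$.
\item[(ii)] $q_j(\Delta(g,h))\ge\frac12\|g\|^2-(\Lambda+1)\|h-\beta_jg\|^2$.
\item[(iii)] If $\beta_j\ne0$, then $q_j(x_{j-1})\ge-\eta_j^2/16B^2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the first order condition at a maximum on a convex set. For (ii), we have
\[
|\Delta(g,h)|\le\|g\|^2+\|h\|^2\le(1+2B^2)\|g\|^2+2\|h-\beta_jg\|^2 .
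\]
Since $|x_j|\le1+2K^2$, the choice of $\kappa$ gives $2\kappa|x_j||\Delta(g,h)|\le\frac12\|g\|^2+\|h-\beta_jg\|^2$, and (ii) follows.

For (iii), put $v=x_j-x_{j-1}$. Since $x_j\in\Omega(\sigma_{j-1})\subset\Omega(\sigma_{j-2})$, part (i) gives $\ell_{j-1}(v)\le0$. Hence
\[
-q_j(x_{j-1})=\ell_j(v)\le(\ell_j-\ell_{j-1})(v)\le C_1\varepsilon\eta_j|v|-2\kappa|v|^2\le\frac{C_1^2\varepsilon^2\eta_j^2}{8\kappa},
\]
and we apply \eqref{E:eps}.
\end{proof}

From now on we work with sequences of systems indexed by $\nu=1,2,\dots$. The spaces, operators, vectors and times depend on $\nu$, but the chain does not. We omit $\nu$ from the notation, and limits and the symbol $o(1)$ refer to $\nu\to\infty$.

The next lemma says that if $z$ is extremal at time $n$, then $\Gamma z$ has almost nothing beyond time $n$. The reason is that otherwise a reservoir would correct $z$ to a vector which does better than the maximum.

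\begin{lem}\label{L:rigid}
Let $\sigma$ be an extremal chain of length $i\ge1$. Consider a sequence of systems with $o(1)$-reservoirs $S$ for $\sigma_{i-1}$ at times $N$. Let $n$ be times with $n-N\to\infty$, and let $z\in\mc H$ be a bounded sequence such that
\[
[z,z]_n\to x,\qquad \|Q_nb\Gamma z\|\to0,\qquad \sup_{\|\zeta\|\le1}\big|[z,S\zeta]_n\big|\to0 .
\]
Then $q_i(x)\le0$. If $q_i(x)=0$, then $\|Q_n\Gamma z\|\to0$.
\end{lem}

\begin{proof}
It is enough to prove the conclusions along an arbitrary free ultrafilter. We pass to the Hilbert space ultraproducts $\mc H_\omega$ and $\mc W_\omega$, and keep the same symbols for the induced operators and forms. For $y\in\mc H_\omega$, the element $[y,y]_\infty$ is zero or a positive multiple of an element of $\Omega(\sigma_{i-1})$. So Lemma \ref{L:q}(i) gives
\begin{equation}\label{E:neg}
q_j([y,y]_\infty)\le0\qquad(y\in\mc H_\omega,\ 1\le j\le i).
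\end{equation}
Put $g_0=Q_n\Gamma z$. Then $[z,z]_\infty=x+\Delta(g_0,0)$. If $\beta_i=0$, then \eqref{E:neg} and Lemma \ref{L:q}(ii) give $q_i(x)+\frac12\|g_0\|^2\le0$, and we are done.

Suppose that $\beta_i\ne0$, and let $a<i$ be the last index with $\beta_a=0$. It exists by (A2), and $\eta_a,\dots,\eta_i$ have a common value $\eta$. Consider the closed subspace
\[
\mc L=\{\xi\in\mc W_\omega\mid P_{N+w}\xi=0\text{ for every fixed integer }w\ge0\}.
\]
It contains $g_0$, because $n-N\to\infty$. Let $a\le j<i$. By (R3), the operator $Z_j=Q_N\Gamma S_j$ maps $\mc L$ into $\mc L$. By (R2), $Q_Nb\Gamma S_j\xi=\eta\xi$ for $\xi\in\mc L$.

We claim that $\eta-\beta_iZ_{i-1}$ is invertible on $\mc L$. Let $a<j\le i$, let $\beta$ lie on the segment from $\beta_{j-1}$ to $\beta_j$, and let $s\in[0,1]$. If $j=i$, we allow only $s=0$ and omit the terms containing $S_j$ and $Z_j$. For $\xi\in\mc L$ put
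\[
y=(1-s)S_{j-1}\xi+sS_j\xi,\qquad g=\big((1-s)Z_{j-1}+sZ_j\big)\xi .
\]
By (R1),
\[
[y,y]_\infty=\|\xi\|^2\big((1-s)^2x_{j-1}+s^2x_j\big)+\Delta(g,\eta\xi).
\]
Now \eqref{E:neg} and Lemma \ref{L:q} yield
\[
\tfrac12\|g\|^2\le\frac{\eta^2\|\xi\|^2}{16B^2}+(\Lambda+1)\|\eta\xi-\beta_jg\|^2 .
\]
Since $\|\beta-\beta_j\|\le\varepsilon$, the last term is at most $2(\Lambda+1)\|\eta\xi-\beta g\|^2+\frac14\|g\|^2$ by \eqref{E:eps}. Hence
\[
B\|g\|\le\tfrac12\eta\|\xi\|+B\sqrt{8(\Lambda+1)}\,\|\eta\xi-\beta g\| .
\]
Together with $\eta\|\xi\|\le\|\eta\xi-\beta g\|+B\|g\|$, this gives
\[
\tfrac12\eta\|\xi\|\le\big(1+B\sqrt{8(\Lambda+1)}\big)\|\eta\xi-\beta g\| .
\]
So the operators $\eta-\beta((1-s)Z_{j-1}+sZ_j)$ on $\mc L$ are uniformly bounded below. Moving $\beta$ and $s$ alternately, we obtain a norm continuous path of such operators from $\eta-\beta_aZ_a=\eta$ to $\eta-\beta_iZ_{i-1}$. Along a path of operators which are uniformly bounded below, invertibility is an open and closed condition. This proves the claim.

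Take $\xi\in\mc L$ with $(\eta-\beta_iZ_{i-1})\xi=\beta_ig_0$. Put $y=z+S_{i-1}\xi$ and $g=g_0+Z_{i-1}\xi$, so that $\eta\xi=\beta_ig$. Because $[z,S_{i-1}\xi]_n=0$ and $g_0=Q_ng_0$, we have
\[
[z,S_{i-1}\xi]_\infty=\big(0,\Gr(g_0,0\,;\,Z_{i-1}\xi,\eta\xi)\big).
\]
Expanding $[y,y]_\infty$, we therefore find
\[
[y,y]_\infty=x+\|\xi\|^2x_{i-1}+\Delta(g,\beta_ig).
\]
By \eqref{E:neg}, Lemma \ref{L:q} and the inequality $\eta\|\xi\|\le B\|g\|$,
\[
0\ge q_i(x)-\frac{\eta^2\|\xi\|^2}{16B^2}+\frac12\|g\|^2\ge q_i(x)+\frac7{16}\|g\|^2 .
\]
Thus $q_i(x)\le0$. If $q_i(x)=0$, then $g=0$, hence $\xi=0$, and hence $g_0=0$.
\end{proof}

\begin{prop}\label{P:exist}
Let $\sigma$ be an admissible chain and $\tau>0$. Then there is a system $b$ which has a $\tau$-reservoir for $\sigma$ and satisfies $b=bP_n$ for some finite $n$.
\end{prop}

\begin{proof}
For the empty chain take $b=0$. Let $\sigma$ have length $k\ge1$.

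\smallskip
\emph{Step 1: the operator $S_k$.} Since $x_k\in\Omega(\sigma_{k-1})$, there is a sequence of systems with $o(1)$-reservoirs $S'=(S_1,\dots,S_{k-1})$ for $\sigma_{k-1}$, and unit vectors $y$ with $[y,y]_\infty\to x_k$. We may assume that each $y$ has finite support.

For fixed $\nu$, the map $\zeta\mapsto[S'\zeta,y]_\infty$ is bounded and has finite rank. So its norm on $(Q_{N+1}\mc W)^{k-1}$ tends to $0$ as $N\to\infty$. By Lemma \ref{L:later}(i), we may therefore take the time $N$ of the reservoir so large that $y\in P_N\mc H$ and
\[
\|Q_N\Gamma y\|+\|Q_Nb\Gamma y\|+\sup_{\|\zeta\|\le1}\big|[S'\zeta,y]_N\big|\to0 .
\]
Replace the system and $S'$ by the direct sum of countably many copies. The new $\mc H$ contains the subspace $y\otimes\ell^2$. Let $S_k$ be any isometry of the new $Q_{N+1}\mc W$ into this subspace. For $p,p'\in\ell^2$ we have $[y\otimes p,y\otimes p']_N=\langle p,p'\rangle[y,y]_N$, and the Cauchy--Schwarz inequality gives $|[S'\zeta,y\otimes p]_N|\le o(1)\|\zeta\|\|p\|$. Also $\|Q_N\Gamma S_k\|$ and $\|Q_Nb\Gamma S_k\|$ tend to $0$. Thus $S=(S_1,\dots,S_k)$ is an $o(1)$-reservoir at time $N$ for the chain obtained from $\sigma$ by replacing $\eta_k$ with $0$. Put $n=N+\nu$.

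\smallskip
\emph{Step 2: changing the system after time $n+1$.} Fix $l$, and define a positive operator $D_l$ on $P_n\mc H$ by
\[
\|D_lh\|^2=\|h\|^2-\|P_{n+1}b_lh\|^2 .
\]
For $\zeta,\zeta'\in(Q_{N+1}\mc W)^k$ with $\|\zeta\|^2+\|\zeta'\|^2=1$, put $w=u_lS\zeta+v_lS\zeta'$. Since $P_{n+1}b_l=P_{n+1}b_lP_n$,
\[
\|D_lP_nw\|^2\ge\big(\|P_Nw\|^2-\|P_Nb_lw\|^2\big)-\|Q_Nb_lw\|^2 .
\]
By (R1), the expression in parentheses equals
\[
\sum_{j=1}^k\sum_{p,q=1}^2\big(G_l(x_j)-G'_l(x_j)\big)_{pq}\Gr(\zeta_j,\zeta_j')_{pq}+o(1),
\]
which is at least $c-o(1)$ by (A3). By (R2) and (A3), $\|Q_Nb_lw\|^2\le2\sum_j\eta_j^2+o(1)\le c/4+o(1)$. These estimates are uniform in $\zeta,\zeta'$. So, after discarding finitely many $\nu$, we have $\|D_lP_nw\|^2\ge c/2$.

The map $(\zeta,\zeta')\mapsto D_lP_n(u_lS\zeta+v_lS\zeta')$ therefore has a left inverse of norm at most $(2/c)^{1/2}$. Composing it with $D_l$, we obtain an operator $\psi_l$ defined on $P_n\mc H$ with
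\[
\psi_lP_n(u_lS\zeta+v_lS\zeta')=(\zeta,\zeta'),\qquad \tfrac c2\|\psi_lh\|^2\le\|D_lh\|^2 .
\]
Let $\mu=(\mu_1,\dots,\mu_k)$, where $\mu_j\in\{n+1,n+2,\dots,\infty\}$. If $\psi_lh=(\zeta,\zeta')$, put
\[
\phi_l^\mu h=\sum_{j=1}^k\eta_j\,Q_{n+1}P_{\mu_j}\big((\zeta_j)_{2l-1}+(\zeta'_j)_{2l}\big)\in\mc H,
\]
where the outer subscripts denote components in $\mc W=\mc H^{2L}$. Then
\[
\|\phi_l^\mu h\|^2\le2\sum_j\eta_j^2\,\|\psi_lh\|^2\le\|D_lh\|^2 .
\]
Hence
\[
b_l^\mu=P_{n+1}b_l+\phi_l^\mu P_n
\]
is a strictly triangular contraction, and $b_l^\mu=b_l^\mu P_n$. This defines a system $b^\mu$, and we write $\Gamma^\mu=\Gamma(b^\mu)$.

Since $P_{n+1}b^\mu=P_{n+1}b$, condition (F4) gives $P_n\Gamma^\mu=P_n\Gamma$. It follows that
\begin{equation}\label{E:mod}
P_{n+1}b^\mu\Gamma^\mu=P_{n+1}b\Gamma,\qquad
Q_{n+1}b^\mu\Gamma^\mu S_j\xi=\eta_jQ_{n+1}P_{\mu_j}\xi
\end{equation}
for $\xi\in Q_{N+1}\mc W$. In particular the forms $[\cdot,\cdot]_N$ and $[\cdot,\cdot]_n$ are the same for $b^\mu$ as for $b$.

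\smallskip
\emph{Step 3: condition (R3) in the new systems.} We show by induction on $i=1,\dots,k$ that
\begin{equation}\label{E:claim}
\sup\big\{\|Q_nP_t\Gamma^\mu S_iQ_{t+1}\| \;\big|\; n\le t<\infty,\ \mu_1=\dots=\mu_i=\infty\big\}\to0 .
\end{equation}
Assume this for all indices less than $i$. Then $(S_1,\dots,S_{i-1})$ is an $o(1)$-reservoir for $\sigma_{i-1}$ at time $N$ in $b^\mu$, uniformly over all $\mu$ with $\mu_1=\dots=\mu_{i-1}=\infty$. Indeed, (R1) is unchanged and (R2) follows from \eqref{E:mod}. Condition (R3) is unchanged up to time $n$. For $t>n$ it follows from the inductive hypothesis and
\[
Q_NP_t\Gamma^\mu S_jQ_{t+1}=Q_NP_n\Gamma S_jQ_{t+1}+Q_nP_t\Gamma^\mu S_jQ_{t+1}.
\]

For each $\nu$ choose any $t$ and $\mu$ as in \eqref{E:claim}, and any unit vector $\xi\in Q_{t+1}\mc W$. Put $z=S_i\xi$. Let $\mu'$ be obtained from $\mu$ by replacing $\mu_i$ with $t+1$. Then $P_{t+1}b^{\mu'}=P_{t+1}b^\mu$, so (F4) gives
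\[
Q_nP_t\Gamma^\mu z=Q_nP_t\Gamma^{\mu'}z .
\]
We apply Lemma \ref{L:rigid} to the chain $\sigma_i$, the systems $b^{\mu'}$, and the vectors $z$. By \eqref{E:later} and (R1) in the system $b$, we have $[z,z]_n\to x_i$, and $[z,S_j\xi']_n\to0$ uniformly for $j<i$ and $\|\xi'\|\le1$. By \eqref{E:mod}, $Q_nb^{\mu'}\Gamma^{\mu'}z=Q_nP_{n+1}b\Gamma S_i\xi$. This tends to $0$ by (R2), because $P_{n+1}\xi=0$. As $q_i(x_i)=0$, the lemma gives $\|Q_n\Gamma^{\mu'}z\|\to0$. The choices were arbitrary, so \eqref{E:claim} is proved.

\smallskip
\emph{Step 4: conclusion.} Take $\mu=(\infty,\dots,\infty)$, and restrict $S_1,\dots,S_k$ to $Q_{n+1}\mc W$. The restrictions form an $o(1)$-reservoir for $\sigma$ at time $n$ in $b^\mu$. Here (R1) comes from Lemma \ref{L:later}(i) in $b$, condition (R2) comes from \eqref{E:mod} and (R2) in $b$, and (R3) is \eqref{E:claim}. Since $b^\mu=b^\mu P_n$, any sufficiently large $\nu$ gives the required system.
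\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
By Proposition \ref{P:exist}, there is a sequence of systems with $o(1)$-reservoirs $S$ for $\sigma$ at times $N$, and there are times $n$ with $b=bP_n$. Choosing a unit vector in each system and passing to a subsequence, we get (i).

For (ii), let $i$ be the length of the longer chain, so that $\beta_i=\beta$ and $x_i=x$. Increasing $n$, we may assume that $n\ge N$ and $n-N\to\infty$. Take unit vectors $z\in Q_{n+1}\mc H$. By (F3) we have $P_n\Gamma z=0$, and hence $b\Gamma z=0$. Moreover $z$ is orthogonal to $P_N\mc H$, which contains the range of $S$. Thus $[z,z]_n=(1,0)$ and $[z,S\zeta]_n=0$ for all $\zeta$. Lemma \ref{L:rigid} now gives
\[
0\ge q_i\big((1,0)\big)=-2\kappa-\lambda_\beta(x)+2\kappa|x|^2 .
\]
Since $|x|\ge m(x)=1$, we get $\lambda_\beta(x)\ge0$. That is, $\Lambda O_\beta(x)\le I(x)\le K^2$.
\end{proof}

\end{document}
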